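# A Conserving $G_0G$ Theory of Fermionic Superfluids with Pair Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $G_0G$ t-matrix theory describes condensed and non-condensed fermion pairs together, but it is not $\Phi$-derivable. Below $T_c$ its stress tensor response has been treated only at the Bardeen-Cooper-Schrieffer (BCS) mean field level. We show that the full $G_0G$ equations, including the gapless condition on the pair propagator, are the stationarity conditions of a single functional. The currents it generates conserve particle number, momentum and energy locally, to all orders in the external fields, on both sides of $T_c$. We construct the stress and energy vertices of the superfluid with pair fluctuations and prove their Ward identities (WIs). The response kernels are symmetric and satisfy the WIs in both indices. Consequently the current and stress correlations give the same viscosities, and the bulk viscosity vanishes at unitarity. We also show that a vertex WI alone is insufficient: the usual $G_0G$ observables violate momentum balance at second order in the coupling.

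## I. Introduction

A Fermi gas near unitarity has no small parameter, and its pairing fluctuations are commonly described by summing ladder diagrams. The resulting t-matrix theories differ in how many lines of the ladder are dressed. The $G_0G$ theory, with one bare and one dressed line, goes back to Kadanoff and Martin [1]. It connects naturally to the BCS-Leggett state [2] and is still being extended [3]. Before such a theory is used for transport, one has to know whether it respects the conservation laws.

The standard guarantee is $\Phi$-derivability [4,5]. Among the t-matrix theories only the fully dressed $GG$ version has this property [6], and the asymmetric ladder of the $G_0G$ theory is regarded as an obstacle to conservation [7]. The $GG$ theory has its own difficulty below $T_c$, where its pair propagator is not gapless unless the equations are modified [8].

A second approach is to construct vertices that satisfy the WIs. He and Levin did this for momentum and energy in the normal phase [9]. For the superfluid with pair fluctuations, the $U(1)$ vertex was obtained in Refs. [10,11], and $U(1)$ response functions of the Gaussian fluctuation theory in Refs. [12,13]. He and Guo [14] considered the stress tensor below $T_c$ at the BCS level and left the inclusion of pair fluctuations open. To our knowledge it has remained open.

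These two approaches do not prove the same thing. A response function has one index for the source and one for the measured quantity. A vertex WI constrains the first, whereas conservation of the measured current constrains the second. They are equivalent if the kernel is symmetric. Symmetry is automatic for a second derivative of a free energy, but not for a bubble with one dressed and one bare vertex.

In this paper we obtain the required free energy. The $G_0G$ equations are variational when the bare line is regarded as a fixed functional of the external fields. The equations for the Green's function, the t-matrix and the order parameter are unchanged. The observables acquire a correction, because the bare line also exchanges momentum and energy with the pairs. This gives local conservation and two-index WIs below $T_c$ with pair fluctuations. It also strengthens the normal phase result of Ref. [9], and corrects the mean field identity of Ref. [14] (Appendix B).

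A variational potential was previously given within the pseudogap approximation, in which the self-energy is reduced to the BCS form [15]. We do not make that approximation. The passage from an invariant functional to conservation laws is Baym's idea [5], and we use nonrelativistic background fields in the manner of Refs. [16,17].

## II. Stress tensor WI and local conservation laws

We first collect the consequences of invariance for a general theory and illustrate them with the free gas.

We set $\hbar=k_B=1$ and work in three dimensions with $x=(\tau,\mathbf r)$. Plane waves are $e^{iK\cdot x}$ with $K=(k_0,\mathbf k)$ and $k_0=-\omega_n$. We write $\sum_K=T\sum_n\int d^3k/(2\pi)^3$, with the usual convergence factors. The contact interaction is dimensionally regularized, so that $w\equiv1/g=m/4\pi a$, where $a$ is the scattering length. We use two properties of this regularization: loop variables can be shifted, which makes traces cyclic, and the sum of a polynomial vanishes. Functional identities are understood order by order in the external fields.

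The fields $\phi=(v^\mu,h^{\mu\nu},u,w)$ enter through the coupling $w(x)$ and through

$$
-G_0^{-1}=\tfrac12\{v^\mu,\partial_\mu\}-\frac1{2m}\partial_\mu h^{\mu\nu}\partial_\nu+u .\tag{1}
$$

In the uniform gas $v=(1,\mathbf 0)$, $h=\mathrm{diag}(0,1,1,1)$ and $u=-\mu$. Then $G_0^{-1}(K)=i\omega_n-\xi_{\mathbf k}$ with $\xi_{\mathbf k}=\mathbf k^2/2m-\mu$.

Consider a local translation $\epsilon^\mu(x)$, phase rotation $\alpha(x)$ and rescaling $\sigma(x)$ of the fermion field:
$$\delta\psi=(\epsilon\cdot\partial+\alpha+\sigma)\psi,\qquad \delta\bar\psi=(\epsilon\cdot\partial-\alpha+\sigma)\bar\psi .$$
With $L=\epsilon\cdot\partial+\alpha+\sigma$ and $s=2\sigma-\partial\cdot\epsilon$, a propagator transforms as

$$
\delta G=[L,G]+Gs,\qquad \delta G^{-1}=[L,G^{-1}]-sG^{-1}.\tag{2}
$$

Applied to Eq. (1), this rule changes only the coefficients, as in the first three lines below. The fourth line is the rule for the coupling.

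$$
\begin{aligned}
\delta v^\mu&=\partial_\lambda(\epsilon^\lambda v^\mu)-v^\lambda\partial_\lambda\epsilon^\mu+\tfrac1m h^{\mu\nu}\partial_\nu\alpha-2\sigma v^\mu,\\
\delta h^{\mu\nu}&=\partial_\lambda(\epsilon^\lambda h^{\mu\nu})-h^{\lambda\nu}\partial_\lambda\epsilon^\mu-h^{\mu\lambda}\partial_\lambda\epsilon^\nu-2\sigma h^{\mu\nu},\\
\delta u&=\partial_\lambda(\epsilon^\lambda u)-v^\mu\partial_\mu\alpha-2\sigma u+\tfrac1{2m}\partial_\mu(h^{\mu\nu}\partial_\nu\sigma),\\
\delta w&=\epsilon\cdot\partial w+(4\sigma-\partial\cdot\epsilon)w .
\end{aligned}\tag{3}
$$

Let $W[\phi]$ be the grand potential divided by $T$. We define the densities by

$$
\delta W=\int_x\Big(J_\mu\delta v^\mu+\tfrac12\Pi_{\mu\nu}\delta h^{\mu\nu}+n\,\delta u+c\,\delta w\Big).\tag{4}
$$

Suppose that $W$ is invariant under Eq. (3), and abbreviate $\ell=J_\mu v^\mu+\frac12\Pi_{\mu\nu}h^{\mu\nu}+nu-cw$. After partial integration, the coefficients of $\alpha$, $\sigma$ and $\epsilon^\lambda$ give

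$$
\partial_\mu\big(nv^\mu-\tfrac1m h^{\mu\nu}J_\nu\big)=0,\qquad
\ell=cw+\tfrac1{4m}\partial_\mu(h^{\mu\nu}\partial_\nu n),\tag{5}
$$

$$
\partial_\kappa\Theta^\kappa_\lambda=-J_\mu\partial_\lambda v^\mu-\tfrac12\Pi_{\mu\nu}\partial_\lambda h^{\mu\nu}-n\,\partial_\lambda u-c\,\partial_\lambda w .\tag{6}
$$

Here the canonical energy-momentum tensor is

$$
\Theta^\kappa_\lambda=v^\kappa J_\lambda+h^{\kappa\nu}\Pi_{\lambda\nu}-\delta^\kappa_\lambda\,\ell .\tag{7}
$$

To recognize these equations, keep $v$ and $h$ at their uniform values. Put $u=U-\mu$, $\tau=it$, $J_k=imj_k$ and $\Pi_{0k}=ij^E_k$. Then

$$
\begin{aligned}
&\partial_tn+\nabla\cdot\mathbf j=0,\\
&m\partial_tj_k+\partial_iT_{ik}=-n\partial_kU-c\,\partial_kw,&&T_{ik}=\Pi_{ik}-\delta_{ik}\Big(wc+\frac{\nabla^2n}{4m}\Big),\\
&\partial_t\mathcal E+\nabla\cdot\mathbf j^E=n\partial_tU+c\,\partial_tw,&&\mathcal E=\tfrac12\Pi_{ii}+un-wc .
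\end{aligned}\tag{8}
$$

The stress tensor $T_{ik}$ is symmetric. Tan's contact density [18] is $C=-m^2c$.

Next we turn to the response functions. Let $A$ and $B$ be linear combinations of the densities, with coefficients fixed at their equilibrium values. Let $K_{AB}(Q)$ be the linear response of $A$ to the source conjugate to $B$. It is a second derivative of $W$, so

$$
K_{AB}(Q)=K_{BA}(-Q).\tag{9}
$$

Differentiating the invariance of $W$ with respect to $\phi$ gives the WIs of the kernel,

$$
\sum_bK_{ab}(Q)\,\delta\phi_b(Q)=\delta O_a(Q).\tag{10}
$$

Here $O_a$ is the density conjugate to $\phi_a$, and $\delta\phi_b$ is given by Eq. (3). In a uniform state the contact terms on the right are

$$
\begin{aligned}
&\delta n=2\sigma n,\qquad \delta c=(2\partial\cdot\epsilon-4\sigma)c,\qquad
\delta J_\mu=J_\lambda\partial_\mu\epsilon^\lambda+2\sigma J_\mu+n\partial_\mu\alpha,\\
&\delta\Pi_{\mu\nu}=\Pi_{\lambda\nu}\partial_\mu\epsilon^\lambda+\Pi_{\mu\lambda}\partial_\nu\epsilon^\lambda+2\sigma\Pi_{\mu\nu}-\tfrac1m(J_\mu\partial_\nu\alpha+J_\nu\partial_\mu\alpha).
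\end{aligned}\tag{11}
$$

By Eq. (9) the same identities hold in the other index.

For the free gas $W=-2\,\mathrm{Tr}\ln(-G_0^{-1})$. Its variation is $2\,\mathrm{Tr}\,s\propto\sum_K1=0$, so it is invariant. With $K'=K+Q$, the source of $\Theta^\kappa_\lambda$ changes $-G_0^{-1}$ by the bare vertex

$$
\gamma^\kappa_\lambda(K',K)=\frac i2v^\kappa(k+k')_\lambda+\frac{h^{\kappa\nu}}{2m}(k'_\lambda k_\nu+k'_\nu k_\lambda)-\delta^\kappa_\lambda\Big[\frac i2(k_0+k_0')+\frac{\mathbf k\cdot\mathbf k'}{2m}-\mu\Big].\tag{12}
$$

In an interacting gas the same source also changes $w$ by $\delta^\kappa_\lambda w$. Contracting Eq. (12) with $q_\kappa$ gives the bare WI

$$
q_\kappa\gamma^\kappa_\lambda(K+Q,K)=(k+q)_\lambda G_0^{-1}(K)-k_\lambda G_0^{-1}(K+Q).\tag{13}
$$

Spatial $\lambda$ corresponds to momentum and $\lambda=0$ to energy.

## III. Stress tensor WI in the superfluid phase with pair fluctuations

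We now construct an invariant $W$ for the $G_0G$ theory. Write $(A\circ B)(x,y)=A(x,y)B(x,y)$ and $A^T(x,y)=A(y,x)$. In arbitrary external fields the theory is defined by

$$
\begin{aligned}
&t^{-1}=w+\chi,\qquad \chi=G\circ G_0,\qquad \mathcal T(x,y)=t(x,y)-\Delta(x)\bar\Delta(y),\\
&G^{-1}=G_0^{-1}-\Sigma,\qquad \Sigma=\mathcal T\circ G_0^T,\qquad t^{-1}\Delta=0=\bar\Delta\,t^{-1}.
\end{aligned}\tag{14}
$$

For a uniform real $\Delta\neq0$ these are the familiar equations [2,10]

$$
\Sigma(K)=\sum_Pt(P)G_0(P-K)-\Delta^2G_0(-K),\qquad t^{-1}(0)=0 .\tag{15}
$$

In this case $\mathcal T(P)=t(P)-\Delta^2\delta_P$, where $\sum_P\delta_Pf(P)=f(0)$. The normal phase is $\Delta=0$.

As usual in self-consistent theories, we assume that a solution exists and varies smoothly with the fields. We also assume that the linearized equations have a unique solution at Matsubara $Q\ne0$.

Consider the following functional of $G$, $\Delta$ and $\bar\Delta$:

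$$
S=-\mathrm{Tr}\ln(-G_0^{-1})-\mathrm{Tr}\ln(-G^{-1})-\mathrm{Tr}(G_0^{-1}G-1)+\mathrm{Tr}\ln t^{-1}-\bar\Delta\,t^{-1}\Delta .\tag{16}
$$

Here $t^{-1}$ stands for $w+G\circ G_0$, and $G_0$ is fixed by Eq. (1). The zero mode of $t^{-1}$ is handled by adding a pair source $\int(\bar b\Delta+\bar\Delta b)$, which is removed after the thermodynamic limit. It transforms so that this term is invariant. It therefore contributes only terms proportional to $b$ and $\bar b$ to the identities below, and we omit it.

At fixed $\Delta$ and $\bar\Delta$, the last two terms of Eq. (16) vary by $\mathrm{Tr}(\mathcal T\delta t^{-1})$, with $\delta t^{-1}=\delta w+\delta G\circ G_0+G\circ\delta G_0$. Using $\delta G_0=-G_0\,\delta G_0^{-1}G_0$, the complete variation is

$$
\begin{aligned}
\delta S={}&\mathrm{Tr}\big[(G^{-1}-G_0^{-1}+\Sigma)\delta G\big]-\delta\bar\Delta\,t^{-1}\Delta-\bar\Delta\,t^{-1}\delta\Delta\\
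&-\mathrm{Tr}\big[(G+\tilde G)\,\delta G_0^{-1}\big]+\int_x\mathcal T(x,x)\,\delta w(x),
\end{aligned}\tag{17}
$$

where

$$
\tilde G=G_0+G_0\tilde\Sigma G_0,\qquad \tilde\Sigma=\mathcal T\circ G^T .\tag{18}
$$

The first line shows that **the stationary points of $S$ are exactly the solutions of the $G_0G$ equations (14).** In particular, the gapless condition $t^{-1}(0)=0$ is a stationarity condition and does not have to be imposed separately.

Let $W[\phi]$ be the stationary value of $S$. The second line of Eq. (17) gives the densities. With $\rho=G+\tilde G$ and $x'\to x$,

$$
n=\rho,\qquad J_\mu=\tfrac12(\partial_\mu-\partial'_\mu)\rho,\qquad
\Pi_{\mu\nu}=\tfrac1{2m}(\partial_\mu\partial'_\nu+\partial_\nu\partial'_\mu)\rho,\qquad c=\mathcal T(x,x).\tag{19}
$$

The usual prescription has $2G$ in place of $G+\tilde G$. The two coincide in uniform BCS theory, where $\mathcal T=-\Delta^2\delta_P$. Indeed, there $G_0(K)G(-K)=G_0(-K)G(K)$, so that
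$$\tilde G(K)=G_0(K)-\Delta^2G_0(K)^2G(-K)=G(K).$$
The same calculation applies in the pseudogap approximation, which replaces $\Delta^2$ by $\Delta^2-\sum_Pt(P)$ in the self-energies. The number equation used in that approximation is therefore unchanged.

To prove invariance, transform $\phi$ by Eq. (3) and $G$ by Eq. (2). In coordinate space Eq. (2) reads

$$
\delta G(x,y)=\big[\epsilon(x)\cdot\partial_x+\epsilon(y)\cdot\partial_y+\alpha(x)-\alpha(y)+\sigma(x)+\sigma(y)\big]G(x,y),
$$

and $G_0$ obeys the same rule. By the product rule, $\chi$ obeys it with $\alpha$ and $\sigma$ doubled. Define $L_2=\epsilon\cdot\partial+2\alpha+2\sigma$ and $s_2=4\sigma-\partial\cdot\epsilon$. The last line of Eq. (3) is $\delta w=[L_2,w]+ws_2$. Hence

$$
\delta t^{-1}=[L_2,t^{-1}]+t^{-1}s_2 .\tag{20}
$$

For the condensate we choose

$$
\delta\Delta=(L_2-s_2)\Delta,\qquad \delta\bar\Delta=-\bar\Delta L_2,\tag{21}
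$$

where $L_2$ acts to the left by partial integration in the second formula.

The variations of $\bar\Delta t^{-1}\Delta$ now cancel in pairs, and $\mathrm{Tr}(G_0^{-1}G)$ is invariant by cyclicity. The three logarithms give

$$
\delta S=2\,\mathrm{Tr}\,s+\mathrm{Tr}\,s_2\propto\sum_K1=0 .\tag{22}
$$

At a stationary point the changes of $G$, $\Delta$ and $\bar\Delta$ do not contribute to $\delta S$. Thus $W$ is invariant under Eq. (3), and we reach the main result.

**In both phases, the densities (19) obey the local conservation laws (5), (6) and (8) to all orders in the external fields. Their response kernels obey the symmetry (9) and the WIs (10) in both indices.**

It remains to construct the vertices. For a source with $Q\neq0$, put $\gamma=-\delta G_0^{-1}$, $\Gamma=-\delta G^{-1}$ and $\Lambda=\delta t^{-1}$. Then $\delta G_0=G_0\gamma G_0$ and $\delta G=G\Gamma G$. Linearizing Eq. (14) gives

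$$
\Lambda(P+Q,P)=\delta w+\sum_K\big[\delta G(K+Q,K)G_0(P-K)+\delta G_0(K+Q,K)G(P-K)\big],\tag{23}
$$

$$
\delta\Delta(Q)=-t(Q)\Lambda(Q,0)\Delta,\qquad \delta\bar\Delta(Q)=-\Delta\Lambda(0,-Q)t(-Q).\tag{24}
$$

Equation (24) is the collective mode contribution, which follows from the gap equation as in Refs. [10,11]. Since $\delta_P\delta_{P+Q}=0$, it combines with $\delta t=-t\Lambda t$ into a single expression,

$$
\delta\mathcal T(P+Q,P)=-\mathcal T(P+Q)\,\Lambda(P+Q,P)\,\mathcal T(P).\tag{25}
$$

The full vertex then satisfies

$$
\Gamma(K+Q,K)=\gamma(K+Q,K)+\sum_P\big[\delta\mathcal T(P+Q,P)G_0(P-K)+\mathcal T(P)\,\delta G_0(P-K,P-K-Q)\big].\tag{26}
$$

The two terms in the sum are the Aslamazov-Larkin and Maki-Thompson corrections, with condensed and non-condensed pairs both included in $\mathcal T$.

Take the source of $\Theta^\kappa_\lambda$, and denote the responses by $\Gamma^\kappa_\lambda$, $\Lambda^\kappa_\lambda$, $\Delta^\kappa_\lambda$ and $\bar\Delta^\kappa_\lambda$. They satisfy three WIs:

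$$
\begin{aligned}
q_\kappa\Gamma^\kappa_\lambda(K+Q,K)&=(k+q)_\lambda G^{-1}(K)-k_\lambda G^{-1}(K+Q),\\
q_\kappa\Lambda^\kappa_\lambda(P+Q,P)&=(p+q)_\lambda t^{-1}(P+Q)-p_\lambda t^{-1}(P),\\
q_\kappa\Delta^\kappa_\lambda=q_\kappa\bar\Delta^\kappa_\lambda&=-q_\lambda\Delta .
\end{aligned}\tag{27}
$$

By uniqueness it suffices to check that these expressions solve the contracted Eqs. (23)–(26). We suppress the index $\lambda$.

The first line of Eq. (27) gives $\delta G=(k+q)G(K+Q)-kG(K)$, and Eq. (13) gives the same form for $\delta G_0$. The contracted $\delta w$ is $qw$. In Eq. (23) the momenta of the two lines add up to the pair momentum, so

$$
\Lambda=qw+(p+q)\chi(P+Q)-p\chi(P).
$$

This is the second identity. Inserting it in Eq. (24) and using $t^{-1}(0)=0$ gives the third.

The gap equation also implies $t^{-1}(P)\mathcal T(P)=1$. Hence Eq. (25) gives $\delta\mathcal T=p\,\mathcal T(P+Q)-(p+q)\mathcal T(P)$. The sum in Eq. (26) becomes

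$$
\begin{aligned}
&\sum_P\Big\{\big[p\mathcal T(P+Q)-(p+q)\mathcal T(P)\big]G_0(P-K)\\
&\qquad+\mathcal T(P)\big[(p-k)G_0(P-K)-(p-k-q)G_0(P-K-Q)\big]\Big\}\\
&=k\,\Sigma(K+Q)-(k+q)\Sigma(K),
\end{aligned}
$$

where we shifted $P\to P-Q$ in the first term. Adding Eq. (13) reproduces the first identity and completes the proof. The kernels built from these vertices are given in Appendix A.

## IV. Thermodynamics and viscosity

We first apply the invariance to a uniform state, where $\Pi_{ik}=\bar\Pi\delta_{ik}$. Write $W=\beta Vf$.

The dilation $\epsilon^i=\theta x^i$ changes $V$ by $-3\theta V$. By Eqs. (3), (4) and (7) it changes $f$ by $-\theta\,\Theta^i_i$. Invariance of $W$ therefore requires $\Theta^i_i=-3f$. In the same way, $\epsilon^0=\theta\tau$ gives $\mathcal E=\partial_\beta(\beta f)$.

Thus the mechanical pressure $p=T_{ii}/3$ equals the thermodynamic pressure $-f$, and $\mathcal E$ is the thermodynamic grand canonical energy density. With $E=\mathcal E+\mu n=\frac12\Pi_{ii}-wc$, we have

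$$
n=\frac{\partial p}{\partial\mu},\qquad \Big(\frac{\partial E}{\partial w}\Big)_{n,\mathsf s}=c,\qquad
p=\frac23E-\frac{wc}3=\frac23E+\frac{C}{12\pi ma},\tag{28}
$$

where $\mathsf s$ is the entropy density. The last two are Tan's adiabatic and pressure relations [18].

We can now show that $\tilde G$ cannot be replaced by $G$. Let $n_{2G}$ and $p_{2G}$ be the values of $n$ and $p$ obtained with $\rho=2G$ and the same $c$. Expand in $g$ in the normal phase. Let $n_0(\mu)$ be the free density of one spin component, and let primes denote $\partial_\mu$.

The $g^2$ ladder terms of $\Sigma$ and $\tilde\Sigma$ are equal. The Hartree terms are $gn_0$ and $g\sum_KG=g(n_0-gn_0n_0')+O(g^3)$, respectively. Therefore

$$
G-\tilde G=g^2\big(n_0n_0'G_0^2+n_0^2G_0^3\big)=g^2\big(\tfrac12n_0^2\,\partial_\mu^2G_0-n_0n_0'\,\partial_\mu G_0\big)+O(g^3).
$$

We sum this with the weights $1$ and $\mathbf k^2/3m$, using the fact that the $\mu$ derivative of the free pressure of one component is $n_0$. The result is

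$$
n_{2G}-n=g^2\big(\tfrac12n_0^2n_0''-n_0n_0'^2\big),\qquad p_{2G}-p=-\tfrac12g^2n_0^2n_0' .
$$

Combining this with $n=\partial p/\partial\mu$ gives

$$
\frac{\partial p_{2G}}{\partial\mu}-n_{2G}=-g^2n_0^2n_0''+O(g^3).\tag{29}
$$

The coefficient is nonzero, because $n_0''\propto\int_0^\infty d\varepsilon\,\varepsilon^{-1/2}\,\partial_\mu n_F(\varepsilon-\mu)>0$, with $n_F$ the Fermi function.

In a slowly varying static potential, momentum balance requires $\nabla p+n\nabla U=0$. The usual prescription instead leaves a force density $g^2n_0^2n_0''\nabla U$, even though the vertex WI holds.

This defect is invisible in the electromagnetic response. Equation (14) gives $\mathcal T\chi=1-\mathcal Tw$ and $\chi\mathcal T=1-w\mathcal T$. It follows that $(\Sigma G)(x,x)=(G\Sigma)(x,x)$, which is the condition for $G$ alone to conserve particle number [4].

We turn to the viscosities. Let $R(\omega,\mathbf q)$ be the continuation of $-K$ under $i\Omega_n\to\omega+i0$. In terms of the transverse and longitudinal current correlations, the complex viscosities are defined by [19–21]

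$$
i\omega\eta=\lim_{q\to0}\frac{m^2\omega^2}{q^2}R^T_{jj},\qquad
i\omega\Big(\zeta+\frac43\eta\Big)=\lim_{q\to0}\frac{m^2\omega^2}{q^2}R^L_{jj}+n\Big(\frac{\partial p}{\partial n}\Big)_{\mathsf s/n}.\tag{30}
$$

We take $\omega\ne0$ and assume that the stress kernels are continuous at $\mathbf q=0$.

Let $\mathbf q$ point along $x$, and let $\epsilon$ have a single spatial component $k$. Choose $\alpha=0$ and $\sigma=\frac12\partial\cdot\epsilon$. Equation (3) is then a source $-\partial_\tau\epsilon$ for $J\equiv J_k$ together with a source $-\partial_x\epsilon$ for $T\equiv T_{xk}$. Equations (10) and (11) give

$$
q_0K_{JJ}+qK_{JT}=0,\qquad q_0K_{TJ}+qK_{TT}=-qZ .\tag{31}
$$

Here $Z=\bar\Pi$ for $k=y$, and $Z=3\bar\Pi+nq^2/4m$ for $k=x$.

The symmetry (9) lets us eliminate the mixed kernel between the first equation at $Q$ and the second at $-Q$. This gives $q_0^2K_{JJ}=q^2(K_{TT}+Z)$, or

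$$
m^2\omega^2R_{jj}(\omega,\mathbf q)=q^2\big[R_{TT}(\omega,\mathbf q)-Z\big].\tag{32}
$$

Thus the current and stress correlations determine each other at every frequency and wave vector. This step is not available from a WI in one index alone. Since $\bar\Pi=p+wc$, the transverse case gives

$$
\eta(\omega)=\frac1{i\omega}\Big[R_{T_{xy}T_{xy}}(\omega,0)-p+\frac{C}{4\pi ma}\Big].\tag{33}
$$

For the bulk viscosity, define $\bar T=T_{ii}/3$, which equals $\frac23E-\frac13wc$ at $\mathbf q=0$. Rotational symmetry gives $R_{T_{xx}T_{xx}}=R_{\bar T\bar T}+\frac43R_{T_{xy}T_{xy}}$. Hence

$$
i\omega\zeta=R_{\bar T\bar T}-\tfrac53\bar\Pi+n(\partial p/\partial n)_{\mathsf s/n}.\tag{34}
$$

Now apply spatially uniform sources $\delta h^{ij}(\tau)$ and $\delta w(\tau)$ at nonzero frequency. Equation (5) gives $\delta n=0$, and the $\lambda=0$ component of Eq. (6) gives $\frac12\delta\Pi_{ii}-w\,\delta c=2c\,\delta w$. Therefore $K_{Ec}=K_{cE}=2c$ and $K_{EE}=-2wc$, so that

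$$
R_{\bar T\bar T}=\tfrac{16}9wc+\tfrac19w^2R_{cc}.
$$

Dimensional analysis gives $p=n^{5/3}F(wn^{-1/3},\mathsf s/n)$. Together with Eq. (28), this implies

$$
n\Big(\frac{\partial p}{\partial n}\Big)_{\mathsf s/n}=\frac53p-\frac w3\Big(\frac{\partial p}{\partial w}\Big)_{n,\mathsf s}=\frac53p-\frac{wc}9+\frac{w^2}9\Big(\frac{\partial c}{\partial w}\Big)_{n,\mathsf s}.
$$

In Eq. (34) the terms in $p$ cancel. So do those in $wc$, since $\frac{16}9-\frac53-\frac19=0$. We obtain

$$
\zeta(\omega)=\frac1{i\omega}\left[\frac{R_{CC}(\omega,0)}{(12\pi ma)^2}+\frac1{36\pi m}\Big(\frac{\partial C}{\partial a}\Big)_{n,\mathsf s}\right].\tag{35}
$$

Fujii and Nishida derived this formula for the exact theory [21]. Here it holds within the approximation, also below $T_c$.

At unitarity $w=0$, so $R_{\bar T\bar T}=0$, $\bar\Pi=p$ and $n(\partial p/\partial n)_{\mathsf s/n}=\frac53p$. Equation (34) then gives $\zeta(\omega)=0$ at every temperature, as conformal invariance demands [22]. For the $GG$ theory this property was established in the normal phase in Ref. [23].

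## V. Conclusion

The $G_0G$ theory has a variational principle that covers condensed and non-condensed pairs. With the observables that it generates, the theory has a gapless pair propagator and conserves particle number, momentum and energy locally. Its stress and energy vertices satisfy the WIs below $T_c$, and its symmetric kernels connect the two Kubo formulas for the viscosities. The only change from the usual formulation is the replacement of $2G$ by $G+\tilde G$, which requires no further self-consistent equation.

These are results on consistency, and they do not establish quantitative accuracy. The function $\tilde G$ can have double poles, as in the number equation of Nozières and Schmitt-Rink [24], and we have not shown that the spectral functions are positive. The bare line is undamped, so we make no claim that the shear viscosity is finite at zero frequency.

## Appendix A: Correlation functions with pair fluctuations

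The bare fermion vertices of the basic densities are

$$
\gamma_n=1,\qquad \gamma_{J_\mu}=\tfrac i2(k+k')_\mu,\qquad \gamma_{\Pi_{\mu\nu}}=\frac{k_\mu k'_\nu+k_\nu k'_\mu}{2m},\qquad\gamma_c=0 .
$$

For a linear combination $A$, let $\gamma_A$ be the corresponding combination of vertices and $w_A$ the coefficient of $c$.

Solve Eqs. (23), (25) and (26) with $\gamma=\gamma_B$ and $\delta w=w_B$. This is a single linear integral equation for $\Gamma$. From its solution, form

$$
\delta\tilde\Sigma(K+Q,K)=\sum_P\big[\delta\mathcal T(P+Q,P)G(P-K)+\mathcal T(P)\,\delta G(P-K,P-K-Q)\big],
$$

$$
\begin{aligned}
\delta\tilde G(K+Q,K)={}&\delta G_0(K+Q,K)\big[1+\tilde\Sigma(K)G_0(K)+\tilde\Sigma(K+Q)G_0(K+Q)\big]\\
&+G_0(K+Q)\,\delta\tilde\Sigma(K+Q,K)\,G_0(K).
\end{aligned}
$$

Differentiating Eq. (19) gives the kernel

$$
K_{AB}(Q)=\sum_K\gamma_A(K,K+Q)\big[\delta G+\delta\tilde G\big](K+Q,K)+w_A\sum_P\delta\mathcal T(P+Q,P).\tag{A1}
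$$

## Appendix B: The BCS limit

Dropping $\mathrm{Tr}\ln t^{-1}$ from Eq. (16) leaves $\mathcal T=-\Delta\bar\Delta$. Once $G$ is eliminated, the third term of Eq. (16) cancels $-\bar\Delta\chi\Delta$, and the two fermion logarithms combine into the Nambu determinant. Thus $S$ becomes the BCS action. The invariance proof applies without change.

Reference [14] uses $\hat G^{-1}=i\omega_n-\xi_{\mathbf k}\sigma_3+\Delta\sigma_1$ and the vertices

$$
\hat\gamma^{0j}=k^j+\frac{q^j}2,\qquad
\hat\gamma^{ij}=\Big[\frac{(k+q)^ik^j+(k+q)^jk^i}{2m}+\delta^{ij}\frac{q^2}{4m}\Big]\sigma_3 .
$$

Their contraction is

$$
\begin{aligned}
i\Omega_n\hat\gamma^{0j}-q^i\hat\gamma^{ij}&=\Big(k+\frac q2\Big)^j\big[i\Omega_n-(\xi_{\mathbf k+\mathbf q}-\xi_{\mathbf k})\sigma_3\big]\\
&=\Big(k+\frac q2\Big)^j\big[\hat G^{-1}(K+Q)-\hat G^{-1}(K)\big].
\end{aligned}\tag{B1}
$$

This is Eq. (2) with $\sigma=\frac12\partial\cdot\epsilon$. For that choice Eq. (21) gives $\delta\Delta=0$ in a uniform state.

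The bare identity stated in Ref. [14] has instead $\sigma_3\hat G_0^{-1}(K+Q)-\hat G_0^{-1}(K)\sigma_3$ in the bracket. That expression is $\sigma_3$ times the bracket in Eq. (B1), so it is not satisfied by these vertices. It is the $U(1)$ identity multiplied by $(k+q/2)^j$, which accounts for the phase mode term $2i\Delta\sigma_2$ found there.

In the correct momentum identity, the collective modes enter the individual vertices through Eq. (24) but cancel in the contraction. The kernel must also include the interaction stress $-wc\,\delta_{ik}=(\Delta^2/g)\delta_{ik}$, which is the last term of Eq. (A1).
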